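\documentclass[aps,nofootinbib,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\def\Q{\mathbb{Q}}
\def\R{\mathcal{R}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\A{\mathcal{A}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}
\title{Teleparallel Cosmologies without Symmetry Assumptions on the Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine the field equations of spatially curved $f(\Q)$ cosmology without requiring the connection to share any symmetry with the metric. For a homogeneous and evolving non-metricity scalar, exactly three classes of connections are possible: the known homogeneous and isotropic one, a new one which singles out a family of horospheres, and those for which the spatial sections are affine hyperplanes. Only the first exists in a closed universe, where the symmetry of the connection therefore follows from the dynamics. All three exist in an open universe. There the second gives new Friedmann equations and the third leaves the expansion history undetermined. We then drop the symmetry of the metric as well and show that the hyperplane class is locally equivalent, for analytic fields and at generic points, to a family of scalar-tensor theories labelled by an arbitrary function. In this sense a single $f(\Q)$ theory contains vacuum Brans--Dicke theories with every coupling $\omega\neq-3/2$, and $\Q^\kappa$ gravity contains vacuum $\R^\kappa$ gravity.
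\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}
General relativity (GR) can be written in terms of curvature, of torsion, or of non-metricity~\cite{Trinity}. The last formulation, Symmetric Teleparallelism, supplements the metric with a flat and torsion-free connection. Its Lagrangian, the non-metricity scalar $\Q$, depends on this connection only through a divergence. The search for alternatives to dark energy has drawn attention to the non-linear extension $f(\Q)$, in which the connection does act on the metric~\cite{Review}. One must then know which connections can occur before one can say what the theory predicts.

In cosmology, the usual procedure is to demand that the connection be homogeneous and isotropic. D'Ambrosio, Heisenberg and Kuhn~\cite{DHK} and Hohmann~\cite{Hohmann} found all such connections and their field equations. There are three families for flat spatial sections and a single one, $\Gamma^{(k)}$, for curved sections. Ref.~\cite{DHK} also exhibits GR solutions for arbitrary $f$, and vacuum solutions of $\Q^\kappa$ gravity with an arbitrary scale factor, on which $f'$ vanishes. These families underlie the later work on exact solutions~\cite{Dimakis}, on spatial curvature~\cite{Shabani,Jensko}, and on perturbations, where strong coupling and ghosts were found~\cite{Gomes,HHK,Nonviability}. The symmetry of the connection is an extra assumption, however, since minimally coupled matter only probes the metric.

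In this paper we remove the assumption. We find all field equations which govern a spatially curved Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric with $\Q=\Q(t)$ and $\dot\Q\neq0$, making no ansatz for the connection. In a closed universe the equations of~\cite{DHK,Hohmann} turn out to be the only ones, while an open universe admits exactly two more classes. One of these classes is defined on any spacetime, and we determine its dynamics without any symmetry. It consists of the solutions of an infinite family of Riemannian scalar-tensor theories.

We proceed as follows. Section~\ref{sec:fQ} fixes the notation and puts the field equations into a convenient form. Section~\ref{sec:Reduction} extracts the conditions which they impose on the connection of an FLRW spacetime, and section~\ref{sec:Connections} solves these conditions. The resulting cosmological equations are derived and compared in section~\ref{sec:FieldEq}. Section~\ref{sec:ST} treats spacetimes without symmetry, section~\ref{sec:Examples} gives examples, and section~\ref{sec:Conclusion} concludes. We set the speed of light and $8\pi G$ to one.

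The work closest to ours is a recent paper by Berrabah~\cite{Berrabah}. It treats spatially flat FLRW metrics, with connections whose affine coordinates are affine functions of the comoving ones, and finds that a free function of time remains, so that the expansion history can be prescribed. That observation is not ours, and subsection~\ref{ssec:Open} adapts its construction. Ref.~\cite{Berrabah} names the extension beyond this ansatz, to curved sections and to other spacetimes, as an open problem. This is the problem addressed here.

\section{$f(\Q)$ Gravity}\label{sec:fQ}
Let $g$ be a metric of signature $(-,+,+,+)$, with Levi-Civita derivative $\D$ and Ricci tensor $\R_{\mu\nu}$. Let $\nabla$ be a torsion-free connection with coefficients $\Gamma^\alpha{}_{\mu\nu}$ and vanishing curvature,
\begin{equation}\label{eq:Flat}
R^\alpha{}_{\beta\mu\nu}:=2\partial_{[\mu}\Gamma^\alpha{}_{\nu]\beta}+2\Gamma^\alpha{}_{[\mu|\lambda|}\Gamma^\lambda{}_{\nu]\beta}=0.
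\end{equation}
All fields are smooth. Locally, such a connection is specified by four affine coordinates $\xi^a$, which obey $\nabla\dd\xi^a=0$. We define
\begin{equation}
L^\alpha{}_{\mu\nu}:=\Gamma^\alpha{}_{\mu\nu}-\genfrac{\{}{\}}{0pt}{}{\alpha}{\mu\nu},\qquad
e^{v}:=\frac{|\det(\partial_\mu\xi^a)|}{\sqrt{-g}},\qquad
N^\alpha:=g^{\mu\nu}L^\alpha{}_{\mu\nu}-\partial^\alpha v,
\end{equation}
so that $L^\alpha{}_{\alpha\mu}=\partial_\mu v$. The non-metricity is $\nabla_\alpha g_{\mu\nu}=-2L_{(\mu|\alpha|\nu)}$. In the conventions of~\cite{DHK}, the non-metricity scalar and its conjugate then read
\begin{align}
\Q&=g^{\mu\nu}\left(L^\alpha{}_{\beta\mu}L^\beta{}_{\alpha\nu}-L^\alpha{}_{\mu\nu}\partial_\alpha v\right)=\R+\D_\alpha N^\alpha,\label{eq:Q}\\
P^\alpha{}_{\mu\nu}&=-\tfrac12L^\alpha{}_{\mu\nu}+\tfrac12\delta^\alpha_{(\mu}\partial_{\nu)}v+\tfrac14g_{\mu\nu}N^\alpha.\label{eq:P}
\end{align}
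The action $\frac12\int\dd^4x\sqrt{-g}\,f(\Q)+\mathcal S_{\rm M}$, with matter independent of the connection, gives the metric field equations
\begin{equation}\label{eq:MetricEq}
f'G_{\mu\nu}+\tfrac12(f'\Q-f)g_{\mu\nu}+2f''P^\alpha{}_{\mu\nu}\partial_\alpha\Q=T_{\mu\nu}.
\end{equation}
We always take the matter to be on shell, so that $\D^\mu T_{\mu\nu}=0$. By the Bianchi identity of the theory, the connection field equations then follow from~\eqref{eq:MetricEq}~\cite{Review}.

Throughout, $f$ is defined on an interval on which $f''\neq0$. As usual~\cite{Jarv}, we pass to the Legendre transform
\begin{equation}
\varphi:=f'(\Q),\qquad V(\varphi):=\tfrac12\left(\varphi\,\Q-f\right).
\end{equation}
Since $\nabla_\mu\nabla_\nu\varphi=\D_\mu\D_\nu\varphi-L^\alpha{}_{\mu\nu}\partial_\alpha\varphi$, equation~\eqref{eq:P} says that $2P^\alpha{}_{\mu\nu}\partial_\alpha\varphi$ is the trace reverse of $\nabla_\mu\nabla_\nu\varphi-\D_\mu\D_\nu\varphi+\partial_{(\mu}\varphi\,\partial_{\nu)}v$. Reversing the trace in~\eqref{eq:MetricEq}, we find that the theory is equivalent to
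\begin{equation}\label{eq:Master}
\E+\nabla\dd\varphi+\dd\varphi\,\dd v=0,\qquad \Q=2V'(\varphi).
\end{equation}
Products of 1-forms are symmetrized, and
\begin{equation}
\E_{\mu\nu}:=\varphi\,\R_{\mu\nu}-\D_\mu\D_\nu\varphi-Vg_{\mu\nu}-T_{\mu\nu}+\tfrac12T^\alpha{}_\alpha\,g_{\mu\nu}
\end{equation}
is built from $g$, $\varphi$ and the matter alone. A related splitting of the action is used in~\cite{Nonviability}.

\section{Reduction of the Connection by the Field Equations}\label{sec:Reduction}
Let $h$ be the metric of constant curvature $k=\pm1$ on $S^3$ or $H^3$, and let $D$ be its Levi-Civita derivative. Spatial indices are moved with $h$. We work on $\I\times U$, where $\I$ is an open time interval and $U$ is a connected, simply connected open set, possibly the whole space. Our only assumptions are
\begin{equation}\label{eq:Assumptions}
g=-\dd t^2+a(t)^2h,\qquad T=\rho(t)\,\dd t^2+p(t)\,a^2h,\qquad \Q=\Q(t),\qquad\dot\Q\neq0.
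\end{equation}
The last condition excludes constant $\Q$, for which~\eqref{eq:MetricEq} reduces to Einstein's equations if $f'\neq0$.

Under~\eqref{eq:Assumptions}, $\E$ is a combination of $\dd t^2$ and $h$ with coefficients depending on $t$ alone. Because $\dot\varphi\neq0$, equation~\eqref{eq:Master} implies that there are two functions $\gamma(t)$ and $\theta(t)$ with
\begin{equation}\label{eq:Hesst}
\nabla\dd t+\dd t\,\dd v=-\gamma\,h+(\theta-3H)\,\dd t^2,
\end{equation}
where $H:=\dot a/a$. In components this reads
\begin{equation}\label{eq:Conditions}
\Gamma^t{}_{ij}=\gamma\,h_{ij},\qquad\Gamma^t{}_{ti}=\tfrac12\partial_iv,\qquad\Gamma^i{}_{it}=\theta.
\end{equation}
We now insert $\R_{tt}=-3(\dot H+H^2)$, $\R_{ij}=(\dot H+3H^2+2k/a^2)g_{ij}$ and $\D_i\D_j\varphi=-H\dot\varphi\,g_{ij}$. What remains of the tensor equation in~\eqref{eq:Master} is equivalent to
\begin{align}
3\varphi\left(H^2+\frac k{a^2}\right)+\frac{\dot\varphi}2\left(\theta-\frac{3\gamma}{a^2}\right)&=V+\rho,\label{eq:F1}\\
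\varphi\left(\dot H+3H^2+\frac{2k}{a^2}\right)+\dot\varphi\left(H-\frac\gamma{a^2}\right)&=V+\frac{\rho-p}2.\label{eq:F2}
\end{align}
Finally, let $K^l{}_{ij}$ be the difference between $\Gamma^l{}_{ij}$ and the Christoffel symbols of $h$. From~\eqref{eq:Conditions} one gets $N^t=\theta+3\gamma/a^2-6H$, and~\eqref{eq:Q} becomes
\begin{equation}\label{eq:QFLRW}
\Q=-6H^2+\dot\theta+3H\theta+\frac{6k+3\dot\gamma+3H\gamma}{a^2}+D_i\left[\frac{h^{jl}K^i{}_{jl}-D^iv}{a^2}-\Gamma^i{}_{tt}\right].
\end{equation}
The task is thus to find the flat connections which satisfy~\eqref{eq:Conditions} and for which~\eqref{eq:QFLRW} depends on time only.

\section{Connections for Curved Spatial Sections}\label{sec:Connections}
If $\gamma$ vanishes identically, the spatial sections are totally geodesic for $\nabla$. They are then pieces of hyperplanes in the coordinates $\xi^a$. We call such connections \emph{planar} and return to them in the next two sections.

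Here we consider a time interval on which $\gamma\neq0$; zeros of $\gamma$ are dealt with at the end of the section. We introduce a new time by $\dd\eta=\dd t/\gamma$. Adding a suitable function of time to $v/2$ produces a function $s$ for which~\eqref{eq:Hesst} takes the form
\begin{equation}\label{eq:Hesseta}
\nabla\dd\eta=-h-2\,\dd\eta\,\dd s.
\end{equation}
Hence
\begin{equation}\label{eq:etaComponents}
\Gamma^\eta{}_{ij}=h_{ij},\qquad\Gamma^\eta{}_{\eta i}=\tau_i:=\partial_is,\qquad\Gamma^\eta{}_{\eta\eta}=c:=2\partial_\eta s,\qquad\Gamma^i{}_{i\eta}=\gamma\theta,\qquad K^l{}_{li}=\tau_i.
\end{equation}
The last relation follows from $2\tau_i=\partial_iv=\tau_i+K^l{}_{li}$.

\subsection{Implementing Flatness in Five Dimensions}\label{ssec:Cone}
The flatness conditions are now non-linear partial differential equations. Their decisive consequence is most easily found in one more dimension. We add a coordinate $u$ and let $\tilde\nabla$ be the flat connection with affine coordinates $(e^u,e^u\xi^a)$. This is the cone construction of projective geometry~\cite{Thomas}. From $\tilde\nabla\dd e^u=\tilde\nabla\dd(e^u\xi^a)=0$ we get $\tilde\nabla\dd\xi^a=-2\,\dd\xi^a\dd u$. By the chain rule, every spacetime function $\psi$ therefore obeys
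\begin{equation}\label{eq:ConeHessian}
\tilde\nabla\dd\psi=\nabla\dd\psi-2\,\dd\psi\,\dd u.
\end{equation}
With $w:=u+s$, equation~\eqref{eq:Hesseta} turns into
\begin{equation}\label{eq:gtilde}
-\tilde\nabla\dd\eta=h+2\,\dd\eta\,\dd w=:\tilde g.
\end{equation}
In the coordinates $(\eta,x^i,w)$, $\tilde g$ is the product of $h$ with a Minkowski plane. The field equations state that this known metric is the Hessian of a function with respect to a flat connection.

We recall a standard property of Hessian metrics~\cite{Shima}. Write $\tilde\nabla=\tilde D+\A$, where $\tilde D$ is the Levi-Civita derivative of $\tilde g$. In affine coordinates $\A_{IJK}=\frac12\partial_I\partial_J\partial_K\eta$, so the matrices $\A_I:=(\A^J{}_{IK})$ are self-adjoint. Flatness of $\tilde\nabla$ means
\begin{equation}
\tilde R_{IJ}+\tilde D_I\A_J-\tilde D_J\A_I+[\A_I,\A_J]=0,
\end{equation}
where $\tilde R_{IJ}$ are the curvature matrices of $\tilde g$. The skew-adjoint part of this equation is $\tilde R_{IJ}=-[\A_I,\A_J]$.

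Since $\tilde g$ is a product, $\tilde R_{\eta i}=0$. Thus $\A_\eta$ commutes with every $\A_i$, and consequently with every $\tilde R_{ij}=-[\A_i,\A_j]$. For $k\neq0$ the matrices $\tilde R_{ij}$ span the algebra of spatial rotations. It follows that $\A_\eta$ preserves their common kernel, spanned by $\partial_\eta$ and $\partial_w$, and that it is a multiple of the identity on spatial vectors. On the other hand,~\eqref{eq:ConeHessian} with $\psi=x^i$ and $u=w-s$ gives
\begin{equation}
\A^i{}_{\eta\eta}=\Gamma^i{}_{\eta\eta},\qquad\A^i{}_{\eta j}=\Gamma^i{}_{\eta j}-\delta^i_j\,\partial_\eta s.
\end{equation}
We conclude that
\begin{equation}\label{eq:Umbilic}
\Gamma^i{}_{\eta\eta}=0,\qquad\Gamma^i{}_{\eta j}=b\,\delta^i_j,\qquad b:=\tfrac13\gamma\theta.
\end{equation}

\subsection{Implementing the Remaining Flatness Conditions}
We insert~\eqref{eq:etaComponents} and~\eqref{eq:Umbilic} into~\eqref{eq:Flat}. Since $b$ depends on time only and $\partial_ic=2\partial_\eta\tau_i$, we find
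\begin{equation}
R^l{}_{\eta ij}=b\,(\delta^l_i\tau_j-\delta^l_j\tau_i),\qquad R^\eta{}_{\eta\eta i}=b\,\tau_i-\partial_\eta\tau_i,
\end{equation}
and therefore
\begin{equation}\label{eq:btau}
b\,\tau_i=0,\qquad\partial_\eta\tau_i=0,\qquad\partial_ic=0.
\end{equation}
Next, $R^\eta{}_{mij}=K_{ijm}-K_{jim}+\tau_ih_{jm}-\tau_jh_{im}$. Its vanishing, together with~\eqref{eq:etaComponents}, means that
\begin{equation}\label{eq:A}
K^l{}_{ij}=A^l{}_{ij}+\delta^l_i\tau_j+\delta^l_j\tau_i,\qquad A_{lij}=A_{(lij)},\qquad A^l{}_{li}=-3\tau_i.
\end{equation}
The condition $R^\eta{}_{j\eta i}=0$ then reads
\begin{equation}\label{eq:Dtau}
\Pi_{ij}:=D_i\tau_j-A_{ijl}\tau^l-\tau_i\tau_j=(c-b)\,h_{ij},
\end{equation}
and the purely spatial components of the curvature are
\begin{equation}
R_{lmij}=2D_{[i}A_{j]lm}+A_{lin}A^n{}_{jm}-A_{ljn}A^n{}_{im}+h_{lj}\Pi_{im}-h_{li}\Pi_{jm}+(k+b)(h_{li}h_{jm}-h_{lj}h_{im}).
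\end{equation}
After using~\eqref{eq:Dtau}, the parts symmetric and skew in $(l,m)$ give
\begin{align}
D_iA_{jlm}&=D_jA_{ilm},\label{eq:Codazzi}\\
A_{lin}A^n{}_{jm}-A_{ljn}A^n{}_{im}&=-\Lambda\,(h_{li}h_{jm}-h_{lj}h_{im}),\qquad\Lambda:=k+2b-c.\label{eq:Gauss}
\end{align}
The double trace of~\eqref{eq:Gauss} is
\begin{equation}\label{eq:NormA}
|A|^2=9|\tau|^2+6\Lambda.
\end{equation}
It remains to impose the homogeneity of $\Q$. By~\eqref{eq:Umbilic} and~\eqref{eq:A}, the last term of~\eqref{eq:QFLRW} equals $-3D_i\tau^i/a^2$, while the trace of~\eqref{eq:Dtau} is $D_i\tau^i=3(c-b)-2|\tau|^2$. Hence $|\tau|$ is constant in space, and by~\eqref{eq:btau} it is also constant in time. This leaves two cases.

\subsection{The Case $\tau=0$}
Now $c=b$, the tensor $A$ is trace-free, and~\eqref{eq:Gauss} gives $A_{ilm}A_j{}^{lm}=2\Lambda h_{ij}$. We claim that $A=0$. This is a case of the classification of affine spheres of constant curvature~\cite{VLS}, and we include a short proof.

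Suppose that $\Lambda>0$ at some time. By~\eqref{eq:Codazzi}, $F_{ijlm}:=D_iA_{jlm}$ is totally symmetric and trace-free. The tensor $A_{ilp}F_{jm}{}^{lp}$ is symmetric in $(j,m)$, and differentiating $A_{ilp}A_j{}^{lp}=2\Lambda h_{ij}$ shows that it is skew in $(i,j)$. It therefore vanishes. Contracting~\eqref{eq:Gauss} with $F^{jm}{}_{pq}$ then yields
\begin{equation}
A_{ljn}A^n{}_{im}F^{jm}{}_{pq}=-\Lambda F_{lipq}.
\end{equation}
In the following square, each of the four diagonal terms thus equals $2\Lambda|F|^2$ and each of the twelve cross terms equals $-\Lambda|F|^2$:
\begin{equation}
\left|A_{ni}{}^lF_{ljpq}+A_{nj}{}^lF_{ilpq}+A_{np}{}^lF_{ijlq}+A_{nq}{}^lF_{ijpl}\right|^2=-4\Lambda|F|^2.
\end{equation}
So $F=0$. The Ricci identity gives $0=[D_m,D_i]A^m{}_{jl}=4kA_{ijl}$, which contradicts $\Lambda>0$.

Hence $A=0$ and $\Lambda=0$, so that $c=b=-k$. Returning to the time $t$ by means of $c=\dot\gamma+\gamma\Gamma^t{}_{tt}$, we obtain
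\begin{equation}\label{eq:Gammak}
\Gamma^t{}_{tt}=-\frac{k+\dot\gamma}\gamma,\qquad\Gamma^t{}_{ij}=\gamma h_{ij},\qquad\Gamma^i{}_{tj}=-\frac k\gamma\delta^i_j,\qquad\Gamma^t{}_{ti}=\Gamma^i{}_{tt}=K^l{}_{ij}=0.
\end{equation}
This is the homogeneous and isotropic connection $\Gamma^{(k)}$ of~\cite{DHK,Hohmann}.

\subsection{The Case $\tau\neq0$}
Now $b=0$ by~\eqref{eq:btau}. We write $\tau=\mu n$, with a constant $\mu>0$ and a unit covector $n$. Since $n$ is a gradient, its integral curves are geodesics. The symmetric tensor $\Sigma:=Dn$ annihilates $n$, and on $n^\perp$ it obeys the Riccati equation $D_n\Sigma=-\Sigma^2-k$. Equation~\eqref{eq:Dtau} becomes
\begin{equation}\label{eq:An}
A_{ijl}n^l=\Sigma_{ij}-\mu\,n_in_j-\frac c\mu h_{ij},\qquad\text{whence}\qquad A_{ijl}n^jn^l=-\left(\mu+\frac c\mu\right)n_i.
\end{equation}
We differentiate the first relation along $n$ and the second along $n^\perp$. By~\eqref{eq:Codazzi}, both operations compute the restriction of $n^ln^mD_iA_{jlm}$ to $n^\perp$. Equating the two results gives
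\begin{equation}\label{eq:Quadratic}
-\Sigma^2-k=\left(\frac c\mu-\mu\right)\Sigma-2\Sigma^2\qquad\text{on }n^\perp.
\end{equation}
The eigenvalues of $\Sigma$ are thus roots of a polynomial with spatially constant coefficients, and are spatially constant themselves. The Riccati equation then forces $\Sigma^2=-k$, which is only possible for $k=-1$.

Equation~\eqref{eq:Quadratic} now shows that $\Sigma=\epsilon\,(h-n\otimes n)$ with $\epsilon=\pm1$, and that $c=\mu^2+2\epsilon\mu$. The trace of~\eqref{eq:An} is $-3\mu=2\epsilon-\mu-3c/\mu$, which gives $\mu=-4\epsilon$. Therefore
\begin{equation}
\epsilon=-1,\qquad\mu=4,\qquad c=8,\qquad A_{ijl}n^l=-3(h_{ij}+n_in_j).
\end{equation}
These components contribute $6^2+6\cdot3^2=90$ to $|A|^2$. By~\eqref{eq:NormA} the total is $144-54=90$, so the components of $A$ tangent to $n^\perp$ vanish.

In half-space coordinates, $h=(\dd x^2+\dd y^2+\dd z^2)/z^2$, the covector $\dd z/z$ solves $Dn=-(h-n\otimes n)$. A solution of this equation is fixed by its value at one point, so we may choose the coordinates such that $n=\dd z/z$ on $U$. All components of the connection are now known. Writing $\gamma=8\mathsf T/\dot{\mathsf T}$, the non-vanishing ones are
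\begin{equation}\label{eq:Gammahor}
\Gamma^t{}_{tt}=\frac{\ddot{\mathsf T}}{\dot{\mathsf T}},\qquad\Gamma^t{}_{tz}=\frac4z,\qquad\Gamma^t{}_{ij}=\frac{8\mathsf T}{\dot{\mathsf T}}h_{ij},\qquad\Gamma^z{}_{zz}=\frac1z,\qquad\Gamma^z{}_{xx}=\Gamma^z{}_{yy}=-\frac2z.
\end{equation}
Conversely, for any function $\mathsf T(t)$ with $\dot{\mathsf T}\neq0$, this connection satisfies~\eqref{eq:Conditions} with $\theta=0$ on all of $\I\times H^3$. It is flat, because the four independent functions
\begin{equation}
\xi^a=\left(\mathsf T(t)\,z^4,\ x,\ y,\ z^2-2x^2-2y^2\right)
\end{equation}
satisfy $\partial_\mu\partial_\nu\xi^a=\Gamma^\alpha{}_{\mu\nu}\partial_\alpha\xi^a$. The connection is invariant under translations of $x,y$ and under dilations, and hence homogeneous. It is not isotropic, as it singles out the horospheres $z=\text{const}$. We call it the \emph{horospherical} connection $\Gamma^{\rm hor}$.

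Finally, suppose that a maximal interval with $\gamma\neq0$ has an endpoint $t_0\in\I$. The connection on this interval cannot be $\Gamma^{(k)}$, since $\theta=-3k/\gamma$ would diverge. It is therefore $\Gamma^{\rm hor}$, and $\dot\gamma+\gamma\Gamma^t{}_{tt}=8$ gives $\dot\gamma(t_0)=8$. The zero is simple, so the same argument applies on its other side, with the same horospheres by continuity of $\tau$. There is no further zero, because consecutive zeros cannot both have positive slope. Thus~\eqref{eq:Gammahor} holds on all of $\I$, with $\dot{\mathsf T}=\exp\int\Gamma^t{}_{tt}\,\dd t$ and $\mathsf T(t_0)=0$. We have proved the following.

\begin{quote}
\textbf{Result 1.} \emph{In every solution of $f(\Q)$ gravity which satisfies~\eqref{eq:Assumptions} with $k=\pm1$, the connection belongs to exactly one of three classes: it is $\Gamma^{(k)}$, or it is planar, or $k=-1$ and it is $\Gamma^{\rm hor}$ up to a spatial isometry.}
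\end{quote}

\section{Cosmological Field Equations}\label{sec:FieldEq}
Result~1 is local in space. We now ask which classes exist on complete spatial sections and which equations they lead to.

\subsection{Closed Universes}
Let $U=S^3$; quotients of $S^3$ are included by passing to the cover. If $\gamma(t_0)=0$, the section $t=t_0$ is totally geodesic and inherits a flat torsion-free connection. As $S^3$ is simply connected, it then carries a non-zero parallel 1-form, which is the differential of a function. This function has no critical point, which is impossible on a compact manifold. Planar connections are thus excluded, and only $\Gamma^{(k)}$ remains. The field equations are~\eqref{eq:F1} and~\eqref{eq:F2} with
\begin{equation}\label{eq:EoMk}
\theta=-\frac{3k}\gamma,\qquad2V'(\varphi)=-6H^2+\frac{3(\dot\gamma+H\gamma)}{a^2}+3k\left(\frac2{a^2}+\frac{\dot\gamma}{\gamma^2}-\frac{3H}\gamma\right).
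\end{equation}

\subsection{Open Universes}\label{ssec:Open}
Let $U=H^3$. The connection $\Gamma^{(k)}$ again gives~\eqref{eq:EoMk}. For $\Gamma^{\rm hor}$ we have $D_i\tau^i=-8$, so the field equations are~\eqref{eq:F1} and~\eqref{eq:F2} with
\begin{equation}\label{eq:EoMhor}
\theta=0,\qquad2V'(\varphi)=-6H^2+\frac{3(\dot\gamma+H\gamma)+18}{a^2}.
\end{equation}
Where $\gamma\varphi\neq0$, these three equations can be solved for $\dot\varphi$, $\dot H$ and $\dot\gamma$. Together with an equation of state and the continuity equation, they form a determined system of ordinary differential equations, which has solutions for every $f$.

For planar connections, $\gamma=0$ and~\eqref{eq:F2} becomes
\begin{equation}\label{eq:EoMpl}
H\dot\varphi=V(\varphi)+\frac{\rho-p}2-\varphi\left(\dot H+3H^2+\frac{2k}{a^2}\right).
\end{equation}
We show that this is the only condition on $a$ and $\varphi$, by transferring the moving frames of~\cite{Berrabah} to a suitable chart of $H^3$. In the global coordinates $X^i=(x,y,1/(2z^2))$ one has
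\begin{equation}
\det h=1,\qquad h^{11}=h^{22}=\frac1{2X^3},\qquad h^{33}=4(X^3)^2,\qquad\partial_i\partial_jh^{ij}=8.
\end{equation}
Given a matrix function $M(t)$, let $\Omega$ be an invertible solution of $\dot\Omega=\Omega M$ and put $\xi^a=(t,\Omega X)$. The non-vanishing components of this connection are $\Gamma^i{}_{tj}=M^i{}_j$ and $\Gamma^i{}_{tt}=(\dot M+M^2)^i{}_jX^j$, and $v$ depends on $t$ only. So~\eqref{eq:Conditions} holds with $\gamma=0$ and $\theta=\tr M$. Since $h^{jl}K^i{}_{jl}=\partial_jh^{ij}$, equation~\eqref{eq:QFLRW} gives
\begin{equation}
\Q=-6H^2+\frac2{a^2}+3H\theta-\tr M^2.
\end{equation}
Now take any solution of~\eqref{eq:EoMpl} with $\dot\varphi\neq0$. We define $\theta$ by~\eqref{eq:F1} and choose
\begin{equation}
M=\begin{pmatrix}\theta/3&1&0\\ \nu&\theta/3&0\\0&0&\theta/3\end{pmatrix},\qquad
2\nu=-6H^2+\frac2{a^2}+3H\theta-\frac{\theta^2}3-2V'(\varphi).
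\end{equation}
Then $\Q=2V'(\varphi)$, and all field equations hold on $\I\times H^3$.

\subsection{Comparison of Closed and Open Universes}
The previous two subsections can be summarized as follows.
\begin{quote}
\textbf{Result 2.} \emph{Assume~\eqref{eq:Assumptions}. In a closed universe the field equations force the connection to be homogeneous and isotropic. On $\I\times H^3$, a pair $(a,\varphi)$ belongs to a solution if and only if it satisfies~\eqref{eq:EoMpl}, or there is a function $\gamma$ for which it satisfies~\eqref{eq:F1} and~\eqref{eq:F2} together with either~\eqref{eq:EoMk} or~\eqref{eq:EoMhor}. In the last case $\gamma$ must be of the form $8\mathsf T/\dot{\mathsf T}$, which is no restriction if $\gamma$ has no zero.}
\end{quote}
The three classes give different cosmologies. Indeed, equations~\eqref{eq:F1} and~\eqref{eq:F2} determine $\gamma$ and $\theta$ from $a$, $\varphi$ and the matter, and the classes have $\gamma\theta=-3k$, $\theta=0\not\equiv\gamma$ and $\gamma\equiv0$, respectively.

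In an open universe the expansion history can be prescribed. For any $a(t)$ with $H(t_0)\neq0$ and any conserved fluid,~\eqref{eq:EoMpl} is an ordinary differential equation for $\varphi$. Its right-hand side is strictly convex or strictly concave in $\varphi$, so all but at most two initial values lead to $\dot\varphi\neq0$ near $t_0$. The absence of planar solutions in a closed universe is a global effect. By Result~3 below, analytic solutions of~\eqref{eq:EoMpl} with $k=1$ and $\dot\varphi\neq0$ are still realized near every point.

\section{Planar Solutions without Symmetry}\label{sec:ST}
We now drop all symmetry assumptions, including those on the metric and the matter. We call a solution \emph{planar} if $\dd\varphi\neq0$ and the level sets of $\varphi$, which are those of $\Q$, are totally geodesic for $\nabla$.

\subsection{Eliminating the Connection}
The level sets of a planar solution are locally given by $\ell_a(\varphi)\,\xi^a=\lambda(\varphi)$, with $\ell\neq0$. We put
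\begin{equation}\label{eq:rW}
r:=\lambda'-\ell_a'\xi^a,\qquad W:=\frac{\lambda''-\ell_a''\xi^a}r,\qquad\sigma:=v-2\ln|r|.
\end{equation}
Differentiation gives $\ell_a\dd\xi^a=r\,\dd\varphi$, so that $r\neq0$, and $\ell'_a\dd\xi^a=rW\dd\varphi-\dd r$. Applying $\nabla$ to the first relation and inserting the second, we find $\nabla\dd\varphi=W\dd\varphi^2-2\,\dd\varphi\,\dd\ln|r|$. The tensor equation in~\eqref{eq:Master} thus becomes
\begin{equation}\label{eq:Planar}
\E+\dd\varphi\,\dd\sigma+W\dd\varphi^2=0.
\end{equation}
This equation is unchanged under $\sigma\to\sigma+\psi(\varphi)$, $W\to W-\psi'(\varphi)$. We call a point \emph{regular} if, in some neighbourhood, $\dd W\wedge\dd\varphi$ vanishes either identically (type~I) or nowhere (type~II). The regular points form an open and dense set. For type~I we use the above freedom to set $W=0$, and for type~II we use it to arrange $W\neq0$.

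We reverse the trace in~\eqref{eq:Planar} and take the divergence, using $\D^\mu T_{\mu\nu}=0$ and $\D^\mu\D_\mu\D_\nu\varphi=\partial_\nu\Box\varphi+\R_{\mu\nu}\partial^\mu\varphi$. The result is
\begin{equation}\label{eq:Bianchi}
e^\sigma\dd\left(e^{-\sigma}\Box\varphi\right)+(\partial\varphi)^2\,\dd W+\left[\R-\Box\sigma-2\D_\mu(W\partial^\mu\varphi)-2V'\right]\dd\varphi=0.
\end{equation}
Near a regular point, $e^{-\sigma}\Box\varphi$ is therefore a function $m(\varphi)$ for type~I and a function $m(\varphi,W)$ for type~II. Equation~\eqref{eq:Bianchi} splits into
\begin{equation}\label{eq:Scalars}
\Box\varphi=m\,e^\sigma,\qquad\R-\Box\sigma-2\D_\mu(W\partial^\mu\varphi)-2V'+e^\sigma\partial_\varphi m=0,\qquad(\partial\varphi)^2+e^\sigma\partial_Wm=0,
\end{equation}
where the last equation is present for type~II only.

These are the scalar field equations of the Riemannian actions
\begin{align}
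\mathcal S_{\rm I}[g,\varphi,\sigma]&=\frac12\int\dd^4x\sqrt{-g}\left[\varphi\R+\partial_\mu\varphi\,\partial^\mu\sigma+m(\varphi)\,e^\sigma-2V(\varphi)\right]+\mathcal S_{\rm M},\notag\\
\mathcal S_{\rm II}[g,\varphi,\sigma,W]&=\frac12\int\dd^4x\sqrt{-g}\left[\varphi\R+\partial_\mu\varphi\,\partial^\mu\sigma+W(\partial\varphi)^2+m(\varphi,W)\,e^\sigma-2V(\varphi)\right]+\mathcal S_{\rm M}.\label{eq:Actions}
\end{align}
The trace-reversed metric field equations of these actions, with $W=0$ for $\mathcal S_{\rm I}$, are
\begin{equation}
\E+\dd\varphi\,\dd\sigma+W\dd\varphi^2=\tfrac12\left(\Box\varphi-m\,e^\sigma\right)g.
\end{equation}
Hence, near regular points, equation~\eqref{eq:Planar} holds if and only if the fields solve one of the theories~\eqref{eq:Actions} for some $m$. The function $m$ arises by integration and is not tied to $f$. This resembles the appearance of an integration constant in the teleparallel theories with transverse diffeomorphism invariance of~\cite{TDiff}.

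\subsection{Reconstructing the Connection}
Conversely, suppose that we are given a solution of~\eqref{eq:Planar} with $\dd\varphi\neq0$ and a regular point. We have to construct a connection, and it must also satisfy $\Q=2V'(\varphi)$. We start by prescribing two affine coordinates and the volume:
\begin{align}
\text{type I:}&\qquad\xi^0=\varphi,\qquad\xi^1\text{ any function independent of }\varphi,\qquad v=\sigma;\notag\\
\text{type II:}&\qquad\xi^0=\frac\varphi W-\frac{\varphi^2}2,\qquad\xi^1=\varphi-\frac1W,\qquad v=\sigma-2\ln|W|.
\end{align}
For type~I we have $r=1$. For type~II we have $\xi^0+\varphi\,\xi^1=\varphi^2/2$, $r=1/W$ and $\dd\xi^0\wedge\dd\xi^1=W^{-3}\dd\varphi\wedge\dd W\neq0$. In both cases~\eqref{eq:rW} returns the given $W$ and $\sigma$. It remains to find $\xi^2$ and $\xi^3$ such that $v$ and $\Q$ take their prescribed values.

We choose coordinates centred at the point, with $x^0=\xi^0$ and $x^1=\xi^1$ up to constants. Replacing $x^3$ by $\int_0^{x^3}e^v\sqrt{-g}\,\dd x^3$, we may assume $e^v\sqrt{-g}=1$. The condition on $v$ is then met if $(x^2,x^3)\mapsto(\xi^2,\xi^3)$ preserves area. We achieve this with a generating function $\chi(y)=y^2y^3+O(|y|^3)$, by setting
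\begin{equation}
x=(y^0,y^1,y^2,\partial_2\chi),\qquad(\xi^2,\xi^3)=(\partial_3\chi,y^3).
\end{equation}
The condition $\Q=2V'(\varphi)$ is now a single third-order equation for $\chi$. Denoting derivatives of $\chi$ by subscripts, the connection at the origin is
\begin{equation}
\Gamma^0{}_{\mu\nu}=\Gamma^1{}_{\mu\nu}=0,\qquad\Gamma^2{}_{\mu\nu}=\chi_{3\mu\nu},\qquad\Gamma^3{}_{\mu\nu}=-\chi_{2\mu\nu}.
\end{equation}
A variation $\delta\chi_{\alpha\mu\nu}=\zeta_\alpha\zeta_\mu\zeta_\nu$ produces $\delta\Gamma^\alpha{}_{\mu\nu}=q^\alpha\zeta_\mu\zeta_\nu$, where $q:=\zeta_3\partial_2-\zeta_2\partial_3$. By~\eqref{eq:Q}, the principal symbol of the equation at the origin is
\begin{equation}\label{eq:Symbol}
\mathcal P(\zeta)=q^\beta\left(2\zeta_\alpha L^\alpha{}_{\beta\nu}\zeta^\nu-\zeta_\nu\zeta^\nu\,\partial_\beta v\right).
\end{equation}

\emph{Analytic fields.} At the origin, $\Q$ is a polynomial of degree two in the numbers $\chi_{\alpha\mu\nu}$, with quadratic part
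\begin{equation}
2g^{\mu\nu}\left(\chi_{23\mu}\chi_{23\nu}-\chi_{22\mu}\chi_{33\nu}\right).
\end{equation}
This form is non-zero, since its derivative with respect to $\chi_{222}$ is $-2g^{2\nu}\chi_{33\nu}$. It vanishes on all cubes $\zeta_\alpha\zeta_\mu\zeta_\nu$, and these span the symmetric tensors. The zeros of a semi-definite form are a linear subspace, so the form is indefinite. On a suitable plane, $\Q$ is thus a constant plus the product of two affine coordinates, and it attains every real value at a non-critical point.

We may therefore choose $\chi_{\alpha\mu\nu}(0)$ such that the equation holds at the origin and $\mathcal P\not\equiv0$. The equation can then be solved for the third derivative in a non-characteristic direction. The Cauchy--Kovalevskaya theorem, with data taken from the cubic Taylor polynomial, provides a solution near the origin.

\emph{Smooth fields.} For type~I, analyticity is not needed if at the point in question
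\begin{equation}\label{eq:Generic}
(\partial\varphi)^2\neq0,\qquad J\wedge\dd\varphi\neq0,\qquad\text{where}\quad J:=e^\sigma\dd\left[e^{-\sigma}(\partial\varphi)^2\right].
\end{equation}
In this case we can choose $x^1,x^2,x^3$ such that, at the origin, $g$ is diagonal and $J_2\neq0$. We rescale $x^2$ to get $|J_2|>|J_3|$, and $x^1$ to get $e^v\sqrt{-g}=1$ at the origin. The above replacement of $x^3$ then leaves the coordinate basis at the origin unchanged. Three more choices are made.

First, we have $L^0{}_{\mu\nu}=\D_\mu\D_\nu\varphi$ and $L^1{}_{\mu\nu}=\D_\mu\D_\nu x^1$. The former shows that the coefficient of $\zeta_0^2$ in~\eqref{eq:Symbol} is $q^\beta J_\beta$. The latter can be prescribed at the origin through the second derivatives of $x^1$. We choose $L^1{}_{\beta0}$ and $L^1{}_{\beta1}$, for $\beta=2,3$, such that the part of $\mathcal P$ linear in $(\zeta_2,\zeta_3)$ is $q^\beta J_\beta\,(\zeta_0^2+\zeta_1^2)$.

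Second, $\chi$ contributes $-2\chi_{\alpha\beta\nu}q^\alpha q^\beta\zeta^\nu$ to $\mathcal P$. This can be any cubic whose monomials have degree at least two in $(\zeta_2,\zeta_3)$. For the monomials containing $\zeta_0$ or $\zeta_1$ this is clear. The coefficients of $\zeta_2^3$, $\zeta_3^3$, $\zeta_2\zeta_3^2$ and $\zeta_2^2\zeta_3$ are fixed in turn by $\chi_{233}$, $\chi_{223}$, $\chi_{222}$ and $\chi_{333}$. We can thus arrange
\begin{equation}
\mathcal P(\zeta)=(J_2\zeta_3-J_3\zeta_2)\left(\zeta_0^2+\zeta_1^2+\zeta_2^2-\zeta_3^2\right).
\end{equation}

Third, $\chi_{300}$ does not enter $\mathcal P$, and $\Q$ depends on it affinely with slope $J_2\neq0$. We use it to satisfy the equation at the origin.

Since $|J_3|<|J_2|$, the symbol has three distinct real roots $\zeta_3$ whenever $(\zeta_0,\zeta_1,\zeta_2)\neq0$. It is strictly hyperbolic, and this is an open condition. The local existence theorem for fully non-linear strictly hyperbolic equations~\cite{Leray,Taylor} states that a smooth equation has a smooth local solution whenever it is satisfied and strictly hyperbolic at the jet of the Cauchy data. This provides $\chi$, and we arrive at the following.

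\begin{quote}
\textbf{Result 3.} \emph{Near each regular point, a planar solution of $f(\Q)$ gravity solves $\mathcal S_{\rm I}$ or $\mathcal S_{\rm II}$ for some function $m$. Conversely, let $f$ be analytic and take an analytic solution of $\mathcal S_{\rm I}$ or $\mathcal S_{\rm II}$, with any $m$ and with $\dd\varphi\neq0$. Near each regular point there is a flat torsion-free connection for which the same metric and matter solve $f(\Q)$ gravity, with $f'(\Q)=\varphi$. For $\mathcal S_{\rm I}$ every point is regular, and analyticity can be replaced by smoothness wherever~\eqref{eq:Generic} holds.}
\end{quote}

The converse uses only~\eqref{eq:Planar}. In FLRW,~\eqref{eq:EoMpl} states that $\E$ is a multiple of $\dd t^2$, so~\eqref{eq:Planar} holds with $W=0$ and a suitable $\sigma(t)$. The free function of time found in~\cite{Berrabah} and in subsection~\ref{ssec:Open} is therefore the homogeneous instance of the free function $m(\varphi)$.

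\section{Beyond-GR Solutions}\label{sec:Examples}
We give two applications. In both of them $f'\neq0$ and $\Q$ is not constant.

\subsection{Brans--Dicke and $f(\R)$ Solutions in $f(\Q)$ Gravity}
Consider the Brans--Dicke Lagrangian $\frac12\left[\varphi\R-\omega(\partial\varphi)^2/\varphi\right]-\mathcal U(\varphi)$~\cite{BD}, with constant $\omega\neq-3/2$, $\varphi\neq0$ and trace-free matter. Its field equations are
\begin{equation}
\varphi\R_{\mu\nu}-\D_\mu\D_\nu\varphi-\frac\omega\varphi\partial_\mu\varphi\,\partial_\nu\varphi-\left(\mathcal U+\tfrac12\Box\varphi\right)g_{\mu\nu}=T_{\mu\nu},\qquad(2\omega+3)\Box\varphi=2\varphi\,\mathcal U'-4\,\mathcal U.
\end{equation}
They imply~\eqref{eq:Planar}, with $W=0$ and $\sigma=-\omega\ln|\varphi|$, provided that
\begin{equation}\label{eq:UV}
\varphi\,\mathcal U'+(2\omega+1)\,\mathcal U=(2\omega+3)\,V.
\end{equation}
For given $f$ and any $\omega$, this linear equation has a one-parameter family of solutions $\mathcal U$. In the sense of Result~3, one and the same $f(\Q)$ theory thus contains the vacuum and electrovacuum solutions of a two-parameter family of Brans--Dicke theories.

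The value $\omega=0$ describes $f(\R)$ gravity. For the Lagrangian $\frac12\R^\kappa$ with integer $\kappa\geq2$ one has $\varphi=\kappa\R^{\kappa-1}$ and $\mathcal U=\frac12(\kappa-1)\R^\kappa$. Equation~\eqref{eq:UV} gives $V=C\,\mathcal U$, and therefore
\begin{equation}
\Q=C\,\R,\qquad f(\Q)=C^{1-\kappa}\,\Q^\kappa,\qquad C:=\frac{2\kappa-1}{3(\kappa-1)}.
\end{equation}
The normalization of $f$ is irrelevant in vacuum. Hence every analytic vacuum solution of $\R^\kappa$ gravity is a vacuum solution of $\Q^\kappa$ gravity near each point at which $\R\neq0$ and $\dd\R\neq0$.

\subsection{Global Open Vacuum Solutions for Power Laws}
Let $f=-(-\Q)^\kappa$ with $\kappa>1$ and $\Q<0$. Then $\varphi>0$ and $V=-\frac12(\kappa-1)(\varphi/\kappa)^{\kappa/(\kappa-1)}<0$. Take any scale factor on $[t_0,t_1)$, where $t_1\leq\infty$, with
\begin{equation}
H>0,\qquad\dot H+3H^2-\frac2{a^2}\geq0.
\end{equation}
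Every expanding open universe of GR with $p\leq\rho$ is of this kind. In vacuum,~\eqref{eq:EoMpl} gives $\dot\varphi<0$ as long as $\varphi>0$. Its right-hand side is continuously differentiable in $\varphi$ and vanishes at $\varphi=0$, so a solution with $\varphi(t_0)>0$ exists and stays positive on all of $[t_0,t_1)$. By subsection~\ref{ssec:Open}, the given scale factor is a vacuum solution on the whole of $[t_0,t_1)\times H^3$. In contrast to the solutions with arbitrary scale factor in~\cite{DHK}, the coupling $f'$ never vanishes.

\section{Conclusion}\label{sec:Conclusion}
We have derived the equations of spatially curved $f(\Q)$ cosmology from the symmetry of the metric, the matter and $\Q$ alone. In a closed universe the homogeneity and isotropy of the connection, postulated in~\cite{DHK,Hohmann}, follow from the field equations. In an open universe the postulate omits exactly two classes. The horospherical connection has Friedmann equations of its own, while planar connections leave the scale factor free. Beyond cosmology, the planar solutions are described by the scalar-tensor theories~\eqref{eq:Actions}, in which $f$ fixes the potential $V$ but not the function $m$.

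Several questions remain. Our classification assumes $\Q=\Q(t)$, and it does not cover $k=0$, where the metric~\eqref{eq:gtilde} is flat and the argument of subsection~\ref{ssec:Cone} does not apply. Result~3 is local, and the closed universe shows that there are global obstructions to planar connections. Finally, we have made no statement about stability. It would be natural to study perturbations around $\Gamma^{\rm hor}$ next, to see whether the anisotropy of the connection becomes visible and whether the pathologies found in~\cite{Gomes,HHK,Nonviability} persist.

\end{document}
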